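\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\reg}{reg}
\title{Partial fractions and deletion/restriction in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A theorem of Schenck says that deletion and restriction for a line arrangement give an elementary modification of its bundle of derivations. We prove this with a single formula: the partial fraction expansion of a rational function of one variable extends a vector field from one line of the arrangement to the plane. The proof works over any field and uses neither Chern classes nor localization. For $d$ lines, the same formula gives exactness for the modules in all degrees $\ge d-3$, a range which is sharp.
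\end{abstract}

\section{Introduction}

Let $\A$ be an arrangement of lines in $\PP^2$, and let $H$ be one of them, meeting the others in $n$ points. The main theorem of \cite{s} (Theorem 3.2 there) links the bundles of derivations $\D$ and $\D'$ of $\A$ and $\A-H$ by an exact sequence
$$0\longrightarrow \D'(-1)\longrightarrow \D\longrightarrow i_*\OO_H(1-n)\longrightarrow 0,$$
where $i:H\hookrightarrow\PP^2$. The difficulty is exactness on the right: vector fields on $H$ have to be extended so as to stay tangent to every line. Schenck obtains this by comparing Hilbert polynomials. It also follows from a localization argument of Abe \cite{a}, and from computations of Dimca \cite{d}, whose work is the closest to ours. Here we send a second line of $\A$ to infinity and write the extension down.

In \S 2 we translate the problem to the affine plane. The formula and the theorem are in \S 3, which ends with a comparison with the earlier proofs. In \S 4 we recover the results of \cite{s} on Chern classes, regularity and stability, and in \S 5 a theorem of Dimca on generators.

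\section{Derivations and affine vector fields}

Let $k$ be any field, $R=k[x,y,z]$, and $\A$ a set of $d\ge2$ lines in $\PP^2_k$. Derivations are graded by the degree of their coefficients.

\begin{defn}
A derivation $\theta$ is tangent to $\{\alpha=0\}$ if $\alpha$ divides $\theta(\alpha)$. The module $D(\A)$ consists of the $k$-derivations tangent to every member of $\A$.
\end{defn}

By the product rule, this is the same as asking that $\theta(Q)\in\langle Q\rangle$, where $Q$ is the product of the equations of the lines.

Fix $H\in\A$. Let $\A'=\A-H$, let $\A''$ be the set of points cut out on $H$ by $\A'$, and put $n=|\A''|$. Choose any $L\in\A'$, and coordinates in which
$$H=\{y=0\},\qquad L=\{z=0\}.$$
Then $\A''$ consists of $p_0=H\cap L$ and points $p_j=(a_j:0:1)$, $1\le j\le n-1$. The module $D(\A'')$ is defined as above, over the ring $k[x,z]=R/\langle y\rangle$.

Let $\theta_E$ be the Euler derivation. Subtracting $(\theta(z)/z)\,\theta_E$ from $\theta$ gives the standard splitting
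$$D(\A)=R\theta_E\oplus D_0(\A),\qquad D_0(\A)=\{\theta\in D(\A)\mid\theta(z)=0\}.$$
Since $z=0$ also defines a member of $\A'$ and a member of $\A''$, the same rule splits $D(\A')$ and $D(\A'')$. Multiplication by $y$ and the restriction $\rho$ to $y=0$ both respect these splittings. So passing to $D_0$ removes the Euler derivation from the three modules at once. (In \cite{s}, where $k$ has characteristic zero, the complement to $R\theta_E$ is the module of Jacobian syzygies. Both complements are isomorphic to $D(\A)/R\theta_E$.)

Write $\D,\D',\D''$ for the sheaves associated to the three modules $D_0$. As is well known, $\D$ and $\D'$ are bundles of rank two. Indeed, $D_0(\A)$ contains $Q\partial_x$ and $Q\partial_y$, and it is isomorphic to the kernel of the map of free modules $(\theta,(u_\alpha))\mapsto(\theta(\alpha)-u_\alpha\alpha)_\alpha$, where $\theta\in R\partial_x\oplus R\partial_y$. Such a kernel is locally free on a smooth surface.

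The derivation $h\partial_x$ of $k[x,z]$ lies in $D_0(\A'')$ exactly when every $x-a_jz$ divides $h$. Hence
\begin{equation}\label{eq:res}
D_0(\A'')=k[x,z]\cdot\prod_{j=1}^{n-1}(x-a_jz)\,\partial_x,
\qquad \D''\simeq\OO_H(1-n).
\end{equation}
Left exactness is classical \cite[Proposition 4.45]{ot}; we include the argument.

\begin{prop}\label{prop:left}
The following sequence is exact:
$$0\longrightarrow D_0(\A')(-1)\stackrel{\cdot y}{\longrightarrow}D_0(\A)\stackrel{\rho}{\longrightarrow}D_0(\A'').$$
\end{prop}

\begin{proof}
Setting $y=0$ in the relations $\alpha\mid\theta(\alpha)$ shows that $\rho$ takes values in $D_0(\A'')$. Its kernel consists of the elements of the form $y\theta'$. Any such derivation is tangent to $H$, and it is tangent to a line of $\A'$ if and only if $\theta'$ is.
\end{proof}

Finally, setting $z=1$ identifies $D_0(\A)_t$ with the polynomial vector fields $f\partial_x+g\partial_y$ of degree $\le t$ tangent to the affine lines of $\A$. It identifies $D_0(\A'')_t$ with the fields $h(x)\partial_x$ of degree $\le t$ vanishing at all the $a_j$.

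\section{Partial fractions and elementary modifications}

We work in the affine plane $z=1$, where $H$ is the $x$-axis. Each of the other $d-2$ lines is either parallel to $H$, with equation $1+cy$, or passes through one $p_j$ with $j\ge1$, with equation $x-a_j+cy$. Let $P_0$ be the product of the equations of the first kind, let $P_j$ be the product of the $\mu_j$ equations belonging to $p_j$, and put $P=P_0P_1\cdots P_{n-1}$. Thus
$$P_0(x,0)=1,\qquad P_j(x,0)=(x-a_j)^{\mu_j}.$$
Let $E_j=(x-a_j)\partial_x+y\partial_y$ be the radial field centered at $p_j$.

\begin{thm}\label{thm:main}
The map $\rho:D_0(\A)_t\to D_0(\A'')_t$ is onto for all $t\ge d-3$. Consequently
\begin{equation}\label{eq:main}
0\longrightarrow \D'(-1)\longrightarrow \D\longrightarrow i_*\D''\longrightarrow 0
\end{equation}
is exact. It is an elementary modification, with $\D''\simeq\OO_H(1-|\A''|)$.
\end{thm}

\begin{proof}
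Let $h\in k[x]$ have degree $\le t$ and vanish at every $a_j$. Then $h/P(x,0)$ has a pole of order at most $\mu_j-1$ at $a_j$, so its partial fraction expansion is
$$\frac{h(x)}{P(x,0)}=g_0(x)+\sum_{j=1}^{n-1}\frac{g_j(x)}{(x-a_j)^{\mu_j-1}},
\qquad \deg g_j\le\mu_j-2\quad(j\ge1).$$
Put
\begin{equation}\label{eq:lift}
\theta=g_0\,\frac{P}{P_0}\,\partial_x+\sum_{j=1}^{n-1}g_j\,\frac{P}{P_j}\,E_j.
\end{equation}
Setting $y=0$ gives $h\partial_x$. Each summand is tangent to every line: $\partial_x$ is tangent to $H$ and its parallels, $E_j$ is tangent to all lines through $p_j$, and the equations of the remaining lines divide the coefficient. The first summand has degree $\le\deg h$, since $g_0$ is the polynomial part of $h/P(x,0)$ and $\deg(P/P_0)=\deg P(x,0)$. The others have degree at most
$$(\mu_j-2)+(d-2-\mu_j)+1=d-3.$$
So $\theta\in D_0(\A)_t$ and $\rho(\theta)=h\partial_x$.

The sheaf associated to a graded module depends only on its components of large degree, so the remaining claims follow from Proposition~\ref{prop:left} and \eqref{eq:res}.
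\end{proof}

\begin{exm}
Over $\mathbb{Q}$, take the six lines given by $H$, $L$, $P_1=x^2-y^2$ and $P_2=(x-1)^2-4y^2$, and let $h=x(x-1)$. Then
$$\frac{h}{P(x,0)}=\frac1{x-1}-\frac1x,$$
so $h\partial_x$ extends to the cubic field $P_1E_2-P_2E_1$.
\end{exm}

\begin{exm}\label{ex:sharp}
The bound $d-3$ cannot be lowered for any $d\ge5$. Call an arrangement \emph{generic} if no three of its lines meet. For $e\ge2$ generic lines, $D_0$ vanishes in degrees $<e-2$. This is clear for $e=2$, and follows by induction from Proposition~\ref{prop:left} and \eqref{eq:res}, since $n=e-1$.

Now let $\A'=\{L_1,\dots,L_{d-1}\}$ be generic, and let $H$ join $L_1\cap L_2$ to $L_3\cap L_4$. Then $n\le d-3$, so $D_0(\A'')_{d-4}\neq0$. But $D_0(\A)_{d-4}\subseteq D_0(\A')_{d-4}=0$.
\end{exm}

The proof of \eqref{eq:main} in \cite{s} first shows that the Jacobian ideal is a local complete intersection, and computes its degree and the Chern classes of $\D$. It then passes to Hilbert polynomials by Riemann--Roch and Serre vanishing. Schenck, Terao and Yoshinaga \cite{sty} extend the count to quasihomogeneous configurations of smooth curves, using Milnor numbers. Abe and Kawanoue \cite{ak} bound the length of the cokernel of $\rho$, which also implies \eqref{eq:main}; they use multiarrangements and Yoshinaga's formula for the cokernel of the Ziegler restriction.

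The shortest earlier argument known to us is the local one behind Abe's free surjection theorem \cite{a}; see also Abe and Denham \cite[\S2]{ad}. One shows that after localizing at a prime, $D(\A)$ and $D(\A'')$ see only the hyperplanes through the corresponding point. One then checks surjectivity for arrangements of rank at most two, and concludes stalk by stalk. The fields $E_j$ are what make the rank two case work. Formula \eqref{eq:lift} dispenses with the localization lemma and the reduction to lower rank, and it is verified by substitution. It also exhibits the extension and its degree, where the local argument gives existence in unspecified large degrees.

Up to sign and multiples of $\theta_E$, the fields $(P/P_0)\partial_x$ and $(P/P_j)E_j$ are the local derivations studied by Dimca \cite{d}. In the proof of Theorem 1.6 of \cite{d}, over $\mathbb{C}$, he expresses their restrictions as multiples of a generating Jacobian syzygy of the nonreduced restriction to $H$, by a direct calculation. He then shows, by induction on the number of points, that the multipliers generate an ideal containing all forms of degree $d-2-n$. These two steps imply surjectivity for $t\ge d-3$, so neither the fields nor that bound originate here. Our contribution is the short proof. With the normalization $\theta(z)=0$ in place of $\theta(Q)=0$, the restrictions can be read off, and the two steps become the one identity \eqref{eq:lift}.

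\section{Chern classes, regularity and stability}

The results of this section are Theorems 2.5, 3.4 and 4.5 and Corollary 3.5 of \cite{s}. The first is an ingredient in Schenck's proof of \eqref{eq:main}, and is now a consequence of it. The others are deduced as in \cite{s}. For an intersection point $p$, let $\mu(p)+1$ be the number of lines through $p$.

\begin{cor}\label{cor:chern}
$c_1(\D)=1-d$ and $c_2(\D)=\sum_p\mu(p)-d+1$.
\end{cor}

\begin{proof}
For $d=2$ the module $D_0(\A)$ has basis $\partial_x,\,y\partial_y$, and the formulas hold. If $\omega$ is the class of a line, $i_*\OO_H(1-n)$ has total Chern class
$$\frac{1+(1-n)\omega}{1-n\omega}=1+\omega+n\omega^2.$$
So \eqref{eq:main} gives $c_1(\D)=c_1(\D')-1$ and $c_2(\D)=c_2(\D')+n-1$. Adding $H$ raises $\sum\mu(p)$ by $n$, and the result follows by induction.
\end{proof}

A coherent sheaf $\F$ is \emph{$m$-regular} if $H^q(\F(m-q))=0$ for all $q\ge1$, and $\reg\F$ is the least such $m$. If $\F$ is $m$-regular, then it is $(m+1)$-regular and $\F(m)$ is globally generated \cite[Lecture 14]{m}. We call $\A$ \emph{essential} if it contains a triangle, that is, three lines with no common point.

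\begin{cor}
$\reg\D\le\max\{\reg\D'+1,\;n-1\}$. If $\A$ is essential, then $\reg\D\le d-2$, with equality when $\A$ is generic.
\end{cor}

\begin{proof}
If $m$ is the maximum, both ends of \eqref{eq:main} are $m$-regular, hence so is $\D$. For the triangle $xyz=0$, the module $D_0$ has basis $x\partial_x,\,y\partial_y$, so $\reg\D=1$. The bound $d-2$ follows by adding the other lines one at a time, since $n\le d-1$. For generic $\A$ we have $n=d-1$ at each step, and taking sections in \eqref{eq:main} shows inductively that $H^0(\D(t))=0$ for $t<d-2$. Thus $\D(t)$ is not globally generated for these $t$.
\end{proof}

\begin{cor}
Suppose $\D'$ is semistable. Then $\D$ is semistable if $n\ge\frac{d+1}2$, and stable if $n>\frac{d+1}2$.
\end{cor}

\begin{proof}
The double dual of a rank one subsheaf of $\D$ is a subsheaf $\OO(-t)$ of the same slope. So by Corollary~\ref{cor:chern}, $\D$ is semistable (respectively stable) exactly when $H^0(\D(t))=0$ for all integers $t<\frac{d-1}2$ (respectively $t\le\frac{d-1}2$). For such $t$ we have $t-1<\frac{d-2}2$, so $H^0(\D'(t-1))=0$. The hypothesis on $n$ gives $t<n-1$, so $H^0(\D''(t))=0$. Now apply \eqref{eq:main}.
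\end{proof}

\section{Local derivations and generators}

For an intersection point $p=(u:v:w)$, let $\partial_p=u\partial_x+v\partial_y+w\partial_z$, and let $Q_p$ be the product of the equations of the lines missing $p$. Let $\theta_p$ be the class of $Q_p\partial_p$ in $D(\A)/R\theta_E$; it is defined up to a scalar. Dimca proves the following over $\mathbb{C}$ \cite[Theorems 1.4 and 1.6]{d}. Inserting \eqref{eq:lift} in his deletion/restriction argument gives it over any field.

\begin{cor}
If $\A$ is essential, the $\theta_p$ generate $D(\A)/R\theta_E$ in all degrees $t\ge d-3$.
\end{cor}

\begin{proof}
For the triangle $xyz=0$, the $\theta_p$ include the basis $x\partial_x,\,y\partial_y$. For $d>3$, choose $H$ so that $\A'$ is essential. The homogenization of $E_j$ is $\theta_E-z\partial_{p_j}$. Hence the summands of \eqref{eq:lift}, homogenized to degree $t$, are multiples of $\theta_{p_0},\dots,\theta_{p_{n-1}}$. By Proposition~\ref{prop:left}, any class of degree $t$ therefore differs from a combination of these by some $y\theta'$ with $\theta'\in D_0(\A')_{t-1}$. By induction, $\theta'$ is a combination of the classes $\theta'_p$ attached to $\A'$. Finally, $y\theta'_p$ equals $y\theta_p$ if $p\in H$, and equals $\theta_p$ otherwise.
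\end{proof}

\end{document}
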